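\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of weak mixing for compact Lie extensions of interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $G$ be a compact connected Lie group. We give an elementary proof that over
\emph{every} weakly mixing interval exchange transformation $T$ the map
$T_\phi(x,y)=(Tx,\phi(x)y)$ is weakly mixing for almost every function
$\phi:[0,1)\to G$ that is constant on the exchanged intervals. This contains
Scheglov's theorem, in which $T$ is typical. The same holds with ergodicity in
place of weak mixing.
\end{abstract}

\section{Introduction}

Let $T$ be an automorphism of a probability space $(X,\mu)$ and let $G$ be a compact
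group with Haar probability measure $\nu$. A measurable function $\phi:X\to G$ defines
the \emph{skew shift} $T_\phi(x,y)=(Tx,\phi(x)y)$, which preserves $\mu\times\nu$.
Since $T$ is a factor of $T_\phi$, the skew shift can be ergodic or weakly mixing only
if $T$ is. Whether it actually is depends on a family of cohomological equations, one
for each irreducible representation of $G$; see Keynes and Newton \cite{KN}.

We are concerned with the case where $T$ is an interval exchange transformation (IET).
After partial results of Veech \cite{V}, Avila and Forni \cite{AF} proved that a
typical IET which is not a rotation is weakly mixing. Scheglov \cite{S1,S2} extended
this to typical piecewise constant skew shifts with values in a compact connected Lie
group. Besides weak mixing of the base, his proof uses two facts about typical IETs.
Representations of dimension at least two are handled by Veech's theorem that the
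Rauzy--Veech induction infinitely often yields balanced lengths together with a tower
of definite measure. Characters are handled by the Avila--Forni bound on the Hausdorff
dimension of an exceptional set, which rests on the positivity of Lyapunov exponents of
the Kontsevich--Zorich cocycle. The proof below needs neither fact.

Throughout, $G$ is a compact connected Lie group, and $\nu$ denotes Haar probability
measure on $G$ and on its powers. The IET $T=(\lambda,\pi)$ permutes $n\ge2$ intervals
$I_1,\dots,I_n$ of $I=[0,1)$, with length vector $\lambda$, according to the
permutation $\pi$. For $g=(g_1,\dots,g_n)\in G^n$, the function $\phi=\phi_g$ equals
$g_k$ on $I_k$. Here is the result of \cite{S1}.

\begin{Theorem}[Weak mixing]\label{main}
Let $\pi$ be irreducible and not a rotation. For Lebesgue almost every $\lambda$ and
$\nu$-almost every $g\in G^n$, the skew shift $T_\phi$ is weakly mixing.
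\end{Theorem}

For trivial $G$ this is the Avila--Forni theorem, which we take as known, as \cite{S1}
does. We show that no other property of typical IETs is needed.

\begin{Theorem}\label{every}
Let $T$ be any IET that is weakly mixing (respectively, ergodic) for Lebesgue measure.
Then $T_\phi$ is weakly mixing (respectively, ergodic) for $\nu$-almost every
$g\in G^n$.
\end{Theorem}

This answers Problems 1 and 2 of \cite[Section 5.2]{S2}; we know of no earlier answer.
There are two simplifications. In Section 3 we run the induction towards a Lebesgue
point of the unknown solution, so that towers are not needed, and we follow only the
longest interval, so that balanced lengths are not needed. In Section 4 we treat
characters by comparing two nearby solutions and integrating once.

\section{Preliminaries}

\subsection{\textit{Interval exchange transformations}}

Unless stated otherwise, intervals are nonempty and of the form $[s,t)$, and $|J|$ is
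the length of $J$. An IET is a bijection of $I$ that is a translation on each $I_k$.
The permutation $\pi$ is \emph{irreducible} if $\pi\{1,\dots,k\}\ne\{1,\dots,k\}$ for
$1\le k<n$. It is a \emph{rotation} if $\pi(k+1)\equiv\pi(k)+1 \pmod n$ for all $k<n$,
and in that case $T$ is a rotation of the circle.

\begin{Theorem}[Avila--Forni {\cite[Theorem A]{AF}}]\label{AF}
If $\pi$ is irreducible and not a rotation, then $(\lambda,\pi)$ is weakly mixing for
almost every $\lambda$.
\end{Theorem}

From now on $T$ is a fixed ergodic IET. The following facts are standard.

\begin{Lemma}\label{basic}
\emph{(a)} For each $h\ge1$ we have $\delta_h:=\inf_{y\in I}|T^hy-y|>0$.

\emph{(b)} For each interval $Y\subseteq I$ there is an $N$ such that
$\bigcup_{j=1}^N T^{-j}Y=I$.
\end{Lemma}

\begin{proof}
(a) As $T^h$ is an IET, $T^hy-y$ takes finitely many values. If one of them were zero,
$T^h$ would fix an interval pointwise. The orbit of a short subinterval would then be
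an invariant set of measure strictly between $0$ and $1$.

(b) Let $\tau\le\infty$ be the first return time to $Y$. Call $y\in Y$ exceptional if
$T^jy$ is an endpoint $p$ of $Y$ or of some $I_k$, for some $0\le j\le\tau(y)$. Then
$y$ is either $p$ or the first point of $Y$ among $T^{-1}p,T^{-2}p,\dots$, so there are
finitely many exceptional points. Away from them $\min(\tau,M)$ is locally constant for
every $M$. Thus $\tau$ is constant on each of the finitely many gaps between them, and
finite there by Poincar\'e recurrence. So $\tau\le N$ almost everywhere for some $N$.
The set $\bigcup_{j=1}^NT^{-j}Y$ is then invariant up to a null set, and hence has full
measure. Being a finite union of half-open intervals, it equals $I$.
\end{proof}

\subsection{\textit{Rauzy--Veech induction at both ends}}

\begin{defn}
A \emph{section} is an interval $J\subseteq I$ divided into $r\le n$ intervals
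$P_1,\dots,P_r$, its \emph{pieces}, such that all points of $P_i$ have the same first
return time $h_i$ to $J$ and visit the same sequence of intervals $I_k$ before they
return.
\end{defn}

The first return map $T_J$ is injective and translates each piece, so the images
$T_JP_i$ also partition $J$. For $y\in P_i$ the product
\[
w_i(g)=\phi_g(T^{h_i-1}y)\cdots\phi_g(Ty)\,\phi_g(y)
\]
does not depend on $y$. We call $w_i:G^n\to G$ the \emph{word} of $P_i$. The interval
$I$ with pieces $I_k$ is a section, with $h_k=1$ and $w_k(g)=g_k$.

\medskip
\noindent\textbf{Right step.} Let $P_a$ be the rightmost piece and $T_JP_b$ the
rightmost image. Then $a\neq b$, since otherwise $T_J$ would fix $P_a$ pointwise,
contrary to Lemma \ref{basic}(a). In particular $r\ge2$. Put
\[
K=P_a\cap T_JP_b,\qquad L=T_J^{-1}K\subseteq P_b,\qquad J'=J\setminus K .
\]
A point of $J'\setminus L$ returns to $J'$ after one application of $T_J$. A point of
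$L$ goes first to $K\subseteq P_a$ and then to $T_JP_a\subseteq J'$. Hence $J'$ is a
section with the following pieces:
\begin{itemize}
\item $L$, with return time $h_a+h_b$ and word $w_aw_b$;
\item $P_a\setminus K$, $P_b\setminus L$ and the other $P_i$, with their old return
times and words.
\end{itemize}
Empty pieces are discarded. Since $K$ is the shorter of $P_a$ and $T_JP_b$, at least
one of $P_a\setminus K$ and $P_b\setminus L$ is empty, so the number of pieces does not
grow.

\medskip
\noindent\textbf{Left step.} This is defined in the same way, with ``leftmost'' in
place of ``rightmost''.

\subsection{\textit{Skew shifts and the Keynes--Newton criterion}}

Recall that a transformation is weakly mixing if and only if all its eigenfunctions are
constant. Write $\mathbb T=\{\alpha\in\mathbb C:|\alpha|=1\}$. For a unitary
representation $\Theta:G\to U(d)$ and $\alpha\in\mathbb T$, consider the equation
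\begin{equation}\label{coh}
F(Tx)=\alpha\,\Theta(\phi(x))F(x)\quad\text{a.e.},\qquad F\in L^2(I,\mathbb C^d).
\end{equation}
By ergodicity the norm $|F|$ of a solution is constant, so a nonzero solution can be
scaled to have $|F|=1$. We need only the following easy form of the criterion of
\cite{KN}.

\begin{Lemma}\label{KN}
Fix $g$ and $\alpha$. Suppose that \eqref{coh} has no nonzero solution for any
nontrivial irreducible $\Theta$. Then every $H\in L^2(I\times G)$ with
$H\circ T_\phi=\alpha H$ is a function of $x$ alone.
\end{Lemma}

\begin{proof}
Put $\widehat H(x)=\int_GH(x,y)\Theta(y)\,d\nu(y)$. The substitution
$y\mapsto\phi(x)y$ gives $\widehat H(Tx)=\alpha\Theta(\phi(x))\widehat H(x)$, so each
column of $\widehat H$ solves \eqref{coh}. Thus $\widehat H=0$ for each of the
countably many nontrivial irreducible $\Theta$. By the Peter--Weyl theorem,
$H(x,\cdot)$ is constant for almost every $x$.
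\end{proof}

We also use one classical fact about $G$.

\begin{Theorem}[Auerbach \cite{Au}; see also \cite{F}]\label{Au}
Almost every pair of elements of a compact connected Lie group generates a dense
subgroup.
\end{Theorem}

\section{Induction towards a point and higher-dimensional irreducible representations}

\subsection{\textit{Independent words}}

We regard words as $G$-valued random variables on $(G^n,\nu)$. Call a list of them
\emph{uniform} if its members are independent and each has distribution $\nu$.

\begin{Lemma}\label{uniform}
In a section obtained from $I$ by right and left steps, the list $w_1,\dots,w_r$ is
uniform. If $a\ne b$, then any two different members of the list
$w_1,\dots,w_r,w_aw_b$ form a uniform pair.
\end{Lemma}

\begin{proof}
Since $\nu$ is invariant under left and right translations, a uniform list stays
uniform when either $w_a$ or $w_b$ is replaced by $w_aw_b$. A step makes one such
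replacement, and may also delete a word. This gives the first claim by induction. Each
pair in the second claim is part of the original list or of one of the two lists
obtained by replacement.
\end{proof}

Given $x\in I$, define sections $I=J_0\supset J_1\supset\cdots$ by the following rule:
\begin{quote}
if $x$ lies in the rightmost piece, make a left step; otherwise make a right step.
\end{quote}
A step removes points only from the piece at its own end, and there are always at least
two pieces. So $x\in J_m$ for all $m$. Let $Q_m$ be the longest piece of $J_m$ (the
leftmost such piece if there are several), with return time $t_m$ and word $u_m=u_m^x$.
Then $|Q_m|\ge|J_m|/n$. For each $m$, the word $u_m^x$ is constant in $x$ on each set
of a finite partition of $I$ into intervals.

\begin{Lemma}\label{pairs}
For every $x$ we have $|J_m|\to0$, and the pair $(u_m,u_{m+1})$ is uniform for
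infinitely many $m$.
\end{Lemma}

\begin{proof}
The number of pieces is eventually constant. From then on each step replaces $h_a$ or
$h_b$ by $h_a+h_b$, so the sum of the return times tends to infinity. If $|J_m|$ did
not tend to $0$, all the $J_m$ would contain a common interval $Y$, and by Lemma
\ref{basic}(b) this sum would never exceed $nN$. Hence $|J_m|\to0$.

As $\delta_{t_m}\le|J_m|$, Lemma \ref{basic}(a) gives $t_m\to\infty$. So
$t_{m+1}\ne t_m$ for infinitely many $m$. For such $m$, the words $u_m$ and $u_{m+1}$
are different members of the list $w_1,\dots,w_r,w_aw_b$ attached to the step from
$J_m$ to $J_{m+1}$. Lemma \ref{uniform} applies.
\end{proof}

\subsection{\textit{The Veech criterion at a Lebesgue point}}

\begin{Theorem}\label{high}
Let $T$ be ergodic and let $\Theta:G\to U(d)$ be irreducible, with $d\ge2$. For almost
every $g\in G^n$, equation \eqref{coh} has no nonzero solution for any
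$\alpha\in\mathbb T$.
\end{Theorem}

\begin{proof}
For $v,v'\in G$ put
\[
\Delta(v,v')=\min\bigl\{\,|s\Theta(v)\xi-\xi|+|s'\Theta(v')\xi-\xi|\ :\
\xi\in\mathbb C^d,\ |\xi|=1,\ s,s'\in\mathbb T\,\bigr\}.
\]
This function is continuous, and it vanishes only if $\Theta(v)$ and $\Theta(v')$ have
a common eigenvector. If $v,v'$ generate a dense subgroup, such a vector would span a
$G$-invariant line, which is impossible. So $\Delta>0$ almost everywhere on $G^2$, by
Theorem \ref{Au}. Consider the Borel set
\[
Z=\bigl\{(x,g)\in I\times G^n:\ \Delta\bigl(u_m^x(g),u_{m+1}^x(g)\bigr)\to0
\text{ as }m\to\infty\bigr\}.
\]

Fix $x$. For every $\varepsilon>0$, Fatou's lemma and Lemma \ref{pairs} give
\[
\nu\{g:(x,g)\in Z\}\le
\liminf_{m\to\infty}\nu\bigl\{g:\Delta(u_m(g),u_{m+1}(g))<\varepsilon\bigr\}
\le\nu\{(v,v'):\Delta(v,v')<\varepsilon\}.
\]
The right side tends to $0$ with $\varepsilon$. By Fubini's theorem, for almost every
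$g$ the set $\{x:(x,g)\in Z\}$ is null.

Suppose now that for some $g$ and $\alpha$, equation \eqref{coh} has a solution with
$|F|=1$. Let $x$ be a Lebesgue point of $F$ at which $\xi=F(x)$ is a unit vector. For
almost every $y\in Q_m$ we have $F(T^{t_m}y)=\alpha^{t_m}\Theta(u_m(g))F(y)$, and so
\[
|\alpha^{t_m}\Theta(u_m(g))\xi-\xi|\le|F(y)-\xi|+|F(T^{t_m}y)-\xi| .
\]
Average this over $Q_m$. Both $Q_m$ and its translate $T^{t_m}Q_m$ lie in $J_m$, so
\[
|\alpha^{t_m}\Theta(u_m(g))\xi-\xi|\le\frac{2n}{|J_m|}\int_{J_m}|F(y)-F(x)|\,dy .
\]
The right side tends to $0$, because $x\in J_m$ and $|J_m|\to0$. The vector $\xi$ is
the same for all $m$, so $(x,g)\in Z$. This holds for almost every $x$. By the previous
paragraph, $g$ therefore lies in a null set that does not depend on $\alpha$.
\end{proof}

\section{A Steinhaus argument for one-dimensional representations}

\begin{Theorem}\label{one}
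Let $\Theta:G\to\mathbb T$ be a nontrivial character. If $T$ is weakly mixing, then for
almost every $g\in G^n$ equation \eqref{coh} has no nonzero solution for any
$\alpha\in\mathbb T$. If $T$ is only ergodic, the same holds for $\alpha=1$.
\end{Theorem}

\begin{proof}
As $G$ is connected, $\Theta$ is onto, and so it carries $\nu$ to Haar measure on
$\mathbb T$. It is thus enough to show that the set of $z\in\mathbb T^n$ for which
\begin{equation}\label{scalar}
f(Tx)=\alpha z_kf(x)\quad\text{for a.e. }x\in I_k,\ 1\le k\le n,
\end{equation}
holds with some $\alpha\in\mathbb T$ and some $f$ of modulus one is null.

Put $\varepsilon=\frac16\min(|I_1|,1-|I_1|)$. Since $L^2(I)$ is separable, the
functions of modulus one are covered by countably many closed $L^2$-balls $B$ of radius
$\varepsilon$ whose centres have modulus one. Fix such a ball, and let $E$ be the set
of $z$ for which \eqref{scalar} holds with some $\alpha\in\mathbb T$ and some $f\in B$.
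The set $E$ is closed, because $B$ is weakly compact and \eqref{scalar} passes to weak
limits in $f$ when $z$ and $\alpha$ converge. It suffices to show that $E$ is null.

Suppose it is not. By Steinhaus's theorem, $EE^{-1}$ contains a neighbourhood of the
identity. So for a large integer $q$ and $\zeta=e^{2\pi i/q}$, the set $E$ contains two
points $z$ and $z'=(\zeta z_1,z_2,\dots,z_n)$. Let $(\alpha,f)$ and $(\alpha',f')$ be
corresponding solutions, and put $p=f'\bar f$ and $\beta=\alpha'\bar\alpha$. Then
\begin{equation}\label{quot}
p\circ T=\beta\zeta p\ \text{ on }I_1,\qquad p\circ T=\beta p\ \text{ on }I\setminus I_1 .
\end{equation}
Both $f$ and $f'$ are within $\varepsilon$ of the same function of modulus one. The
Cauchy--Schwarz inequality gives
$\|p-1\|_1\le2\varepsilon+\varepsilon^2<3\varepsilon$, and by the choice of
$\varepsilon$,
\[
0<\Bigl|\int_{I_1}p\,\Bigr|<|I_1|+3\varepsilon\le1-3\varepsilon<\Bigl|\int_Ip\,\Bigr| .
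\]
Integrating \eqref{quot} over $I$ gives
$(1-\beta)\int_Ip=\beta(\zeta-1)\int_{I_1}p$. Hence
\begin{equation}\label{gap}
0<|1-\beta|<|1-\zeta| .
\end{equation}
On the other hand, $|p|$ is a nonzero constant by ergodicity, and \eqref{quot} shows
that $p^q$ is an eigenfunction of $T$ with eigenvalue $\beta^q$. Weak mixing forces
$\beta^q=1$. But no $q$-th root of unity satisfies \eqref{gap}, a contradiction.

If $T$ is only ergodic, allow only $\alpha=1$ throughout. Then $\beta=1$, which again
contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{every} and \ref{main}]
Let $T$ be weakly mixing. Up to equivalence, $G$ has countably many irreducible
representations. So by Theorems \ref{high} and \ref{one}, for almost every $g$ the
hypothesis of Lemma \ref{KN} holds for all $\alpha$. For such $g$, every eigenfunction
of $T_\phi$ is an eigenfunction of $T$, and hence constant. If $T$ is only ergodic, the
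same argument with $\alpha=1$ shows that $T_\phi$ is ergodic. This proves Theorem
\ref{every}.

Theorem \ref{main} now follows from Theorem \ref{AF}. It also holds for almost every
pair $(\lambda,g)$, by Fubini's theorem: the Koopman operator of $T_\phi$ is strongly
continuous in $(\lambda,g)$, so weak mixing is a Borel condition on the pair.
\end{proof}

\section{Acknowledgements}

Theorem \ref{main} is due to Scheglov \cite{S1}. So are the division into the cases
$d\ge2$ and $d=1$, and the idea of combining the invariance of Haar measure under Rauzy
steps with dense generation to exclude a set of $g$ of positive measure. The estimate
on return words in Theorem \ref{high} is a version of Veech's criterion \cite{V}.

Induction at both ends goes back to Rauzy \cite{R}. It was developed by Dolce and
Perrin \cite{DP}, who show that the return words of a regular IET form a basis of the
free group; Lemma \ref{uniform} is the probabilistic counterpart of that fact. See
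\cite{DH} for an extension of their induction.

The case $\alpha=1$ of Theorem \ref{one} was proved in \cite[Theorem 4.10]{S2}, from
the fact that a proper Borel subgroup of $\mathbb T^n$ is null. Our argument for all
$\alpha$ is in the same spirit, as is the Moore--Schmidt characterization of
coboundaries \cite{MS}.

\end{document}
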